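\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{tikz}

\newcommand{\myo}[1]{\mathbf{O}_{#1}}
\newcommand{\de}{\leftarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\up}{\mathit{up}}
\newcommand{\down}{\mathit{down}}

\title{A counting proof that $\myo{2}$ is an MCFL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that $\myo{2}$ is generated by the multiple
context-free grammar of Nederhof (2016). If a pair of strings could not be
derived from shorter pairs, then the degrees of the vertices of a certain
finite graph would add up to an odd number. The proof is self-contained. It
needs no theorem from topology, no continuous paths, and no normalization of
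paths or strings.
\end{abstract}

\section{Introduction}

A string over $a$, $b$ and $c$ belongs to the \emph{MIX language} when the
three symbols occur in it equally often. As their order plays no role, MIX has
long served to test how much freedom of word order a grammatical formalism
allows. It is not a tree adjoining language \citep{KS12}, but \citet{SA15}
found that it is generated by a multiple context-free grammar (MCFG). He
obtained this from the same result for the rationally equivalent language
$\myo{2}$, which consists of the strings over $a$, $\oa$, $b$ and $\ob$ in
which $a$ occurs as often as $\oa$, and $b$ as often as $\ob$.

The theorem on $\myo{2}$ has since been proved in several ways. Salvati's
argument concerns the winding of curves in the plane. \citet{NE16} deforms
such curves into a normal form, and \citet{CH17} applies homology to a cell
complex that represents the ways of cutting them. For the language $\myo{d}$
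with $d$ pairs of symbols, \citet{HO18} constructed an MCFG with the help of
the Borsuk--Ulam theorem.

The two simplest proofs that we know of are more recent. \citet{GMS22} show
for every $d$ that predicates with $d$ arguments suffice for $\myo{d}$. They
obtain real-valued cutting points from the Hobby--Rice theorem, and then round
these. They also give a combinatorial version, which again relies on tools
from algebraic topology. \citet{CA24} avoids topology for $d=2$. He first
treats strings without complementary symbols. In a minimal counterexample he
then cancels the two ends of a substring such as $ab\cdots b\oa$, divides the
shorter strings, and slides the cuts until the cancelled symbols can be put
back. This takes a nested case analysis of the symbols next to the cuts.

The proof below leaves the strings as they are, and finds the cuts by one
parity count. Its starting point is taken from \citet{GMS22}: the statement to
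which we reduce the problem is essentially their decomposition lemma for
$d=2$, and our path $P$ amounts to their device of complementing the second
string. Looking for a zero of a function of two cuts is also the approach of
\citet{CH17}. The graph that we use is familiar from the \emph{mountain
climbing problem}, in which two climbers must move while keeping equal
altitude \citep{WH66,GPY89}. We recall mountain climbing as one of the methods
by which \citet{TO99} treats a continuous relative of our problem, that of
halving two integrals on a common interval. What we add is a choice of
altitude that makes the method work directly on strings. Under this choice the
climbers can neither skip over a solution nor arrive at a trivial one.

\section{Initial problem}
\label{sec:problem}

We use the grammar $G$ of \citet{NE16}, with only its variables renamed:
\begin{align}
S(pq) &\de R(p,q) \label{r:s}\\
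R(pr,qs) &\de R(p,q)\ R(r,s) \label{r:cross}\\
R(pr,sq) &\de R(p,q)\ R(r,s) \label{r:nest}\\
R(prq,s) &\de R(p,q)\ R(r,s) \label{r:left}\\
R(r,psq) &\de R(p,q)\ R(r,s) \label{r:right}
\end{align}
together with the axioms $R(a,\oa)$, $R(\oa,a)$, $R(b,\ob)$, $R(\ob,b)$ and
$R(\ep,\ep)$, where $\ep$ is the empty string. A rule lets us derive its
left-hand side from its right-hand side, for any strings $p$, $q$, $r$, $s$,
and $G$ generates the strings $z$ for which $S(z)$ is derivable. Nothing more
about MCFGs is needed here; the general theory is in \citet{SE91}.

\medskip\noindent
\textbf{Theorem.} \emph{$R(x,y)$ is derivable if and only if $xy\in\myo{2}$.
Hence, by rule~(\ref{r:s}), $G$ generates $\myo{2}$.}
\medskip

The `only if' part holds for the axioms and is preserved by the rules. We
prove the `if' part by induction on the length $n=|xy|$. The case $n=0$ is an
axiom. For $n>0$ it is enough to treat non-empty $x$ and $y$. Indeed, a string
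$z\in\myo{2}$ of length $n$ has at least two symbols, so it can be written as
$z_1z_2$ with both parts non-empty, and from $R(z_1,z_2)$ and $R(\ep,\ep)$ we
get $R(z,\ep)$ by rule~(\ref{r:left}) and $R(\ep,z)$ by rule~(\ref{r:right}).

Call the first and last symbols of $x$ and of $y$ the \emph{end symbols}.
Suppose two of them are complementary, that is, they are $a$ and $\oa$, or $b$
and $\ob$. These two form an axiom, and the pair of strings left after
removing them is derivable by the inductive hypothesis. One rule puts them
back. This is rule~(\ref{r:left}) if both are in $x$, and rule~(\ref{r:right})
if both are in $y$. If there is one in each, it is rule~(\ref{r:cross}) when
both are first or both are last, and rule~(\ref{r:nest}) otherwise.

So suppose no two end symbols are complementary. Neither $G$ nor $\myo{2}$
changes if we interchange $a$ with $\oa$, or $b$ with $\ob$. We may therefore
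assume that \emph{every end symbol is $a$ or $b$}. We will show that there is
then a \emph{split}, by which we mean a factorization
\[
xy=u_1u_2u_3u_4,\qquad x\in\{u_1,\ u_1u_2,\ u_1u_2u_3\},
\]
such that $u_1u_3$ and $u_2u_4$ are non-empty strings in $\myo{2}$. This will
complete the induction: $R(u_1,u_3)$ and $R(u_2,u_4)$ are derivable by the
inductive hypothesis, and they give $R(x,y)$ by rule~(\ref{r:right}),
(\ref{r:cross}) or~(\ref{r:left}), respectively, for the three possible forms
of $x$.

\section{Geometrical view}
\label{sec:geo}

Give $a$, $\oa$, $b$, $\ob$ the \emph{values} $(1,0)$, $(-1,0)$, $(0,1)$,
$(0,-1)$, and let the value of a string be the sum of the values of its
symbols. Thus $\myo{2}$ consists of the strings of value $\zero=(0,0)$.

For $0\leq k\leq n$, \emph{position} $k$ is the place in $xy$ after the first
$k$ symbols. The strings $x$ and $y$ meet at position $m=|x|$, where $0<m<n$.
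Let $P[k]$ be the value of the substring between positions $k$ and $m$,
whichever of the two comes first. Then $P[m]=\zero$ and $P[n]=-P[0]$, and
consecutive points $P[k-1]$ and $P[k]$ differ by a unit vector.

The \emph{height} $h(k)$ of position $k$ is the sum of the two coordinates of
$P[k]$. A step from a position to a neighbouring one thus goes either up by 1
or down by 1. Because every end symbol is $a$ or $b$,
\begin{equation}
\text{the only step from $0$ and the only step from $n$ go down, and both steps from $m$ go up.}
\label{eq:ends}
\end{equation}
An example is shown in Figure~\ref{fig:heights}.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[x=1.45cm,y=0.6cm,font=\small]
\foreach \t in {-3,-2,-1,0,1,2}{
  \draw[dotted] (0,\t) -- (8,\t);
  \node[left] at (-0.1,\t) {$\t$};
}
\draw[thick] (0,2) -- node[above] {$a$} (1,1)
  -- node[above] {$b$} (2,0)
  -- node[above] {$a$} (3,1)
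  -- node[above] {$\ob$} (4,0)
  -- node[above] {$\ob$} (5,-1)
  -- node[above] {$\oa$} (6,-2)
  -- node[above] {$\oa$} (7,-3)
  -- node[above] {$b$} (8,-2);
\foreach \pos/\hgt/\ca/\cb in {0/2/1/1,1/1/0/1,2/0/0/0,3/1/1/0,4/0/1/-1,5/-1/1/-2,6/-2/0/-2,7/-3/-1/-2,8/-2/-1/-1}{
  \fill (\pos,\hgt) circle[radius=2pt];
  \node at (\pos,-3.8) {$\pos$};
  \node[font=\footnotesize] at (\pos,-4.6) {$(\ca,\cb)$};
}
\node at (-0.8,0) {$h(k)$};
\node at (-0.8,-3.8) {$k$};
\node at (-0.8,-4.6) {$P[k]$};
\end{tikzpicture}
\end{center}
\caption{Heights for $x=ab$ and $y=a\,\ob\,\ob\,\oa\,\oa\,b$, with $m=2$ and
$n=8$. Two cuts that go up and down together can pass through the pairs
$(0,4)$, $(1,5)$, $(2,6)$, $(3,5)$, $(4,6)$. There $F$ equals $(t,-t)$ with
$t=1,2,1,1,0$. The last pair gives the split
$ab\cdot a\ob\cdot\ob\,\oa\cdot\oa b$.}
\label{fig:heights}
\end{figure}

For a pair of positions $(i,j)$ with $i\leq j$, cutting $xy$ at $i$, $j$ and
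$m$ gives four consecutive, possibly empty, pieces $u_1,\ldots,u_4$, of which
the first one, two or three make up $x$. The value of $u_1u_3$ is
\[
F(i,j)=P[0]-P[i]+P[j].
\]
For if $i\leq m$, then $u_1$ and $u_3$ have values $P[0]-P[i]$ and $P[j]$, and
if $i>m$, they have values $P[0]$ and $P[j]-P[i]$. In particular,
\begin{equation}
F(0,k)=P[k],\qquad F(k,n)=-P[k],\qquad F(k,k)=P[0].
\label{eq:border}
\end{equation}

The string $u_1u_3$ is empty only for the pair $(0,m)$, and $u_2u_4$ is empty
only for $(m,n)$. Any other zero of $F$ therefore gives a split. We will
derive a contradiction from the assumption that
\begin{equation}
\text{the only zeros of $F$ are $(0,m)$ and $(m,n)$.}
\label{eq:assume}
\end{equation}
By (\ref{eq:border}), this assumption implies $P[k]\neq\zero$ for $k\neq m$.

\section{Graph view}
\label{sec:graph}

The non-zero integer points with coordinate sum 0 form two opposite
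half-lines, $\{(t,-t)\mid t\geq 1\}$ and $\{(-t,t)\mid t\geq 1\}$. Let $H$ be
one of them that does not contain $P[0]$. We form a graph whose vertices are
the pairs $(i,j)$ with $0\leq i\leq j\leq n$ and $F(i,j)\in H$. By
(\ref{eq:border}), every vertex has $i<j$. Two vertices $(i,j)$ and $(i',j')$
are joined by an edge if $|i-i'|=|j-j'|=1$.

Take a vertex $(i,j)$, and any steps from $i$ to a neighbouring position $i'$
and from $j$ to a neighbouring position $j'$. We claim that \emph{$(i',j')$ is
a vertex if and only if both steps go up or both go down}. The condition is
necessary, because the coordinate sum of $F(i,j)$, which is $h(0)-h(i)+h(j)$,
must remain 0. Conversely, suppose that both steps go up or both go down.
\begin{itemize}
\item We have $i'\leq j'$. Otherwise $i<j$ would force $i'=j$ and $j'=i$, and
one step would be the reverse of the other.
\item The vectors $P[i']-P[i]$ and $P[j']-P[j]$ are both in $\{(1,0),(0,1)\}$
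or both in $\{(-1,0),(0,-1)\}$. So $F$ changes by $\zero$ or by $\pm(1,-1)$,
and $F(i',j')\in H\cup\{\zero\}$.
\item The pair $(i',j')$ is not $(0,m)$ or $(m,n)$, for then by
(\ref{eq:ends}) one of the two steps back to $(i,j)$ would go up and the other
down. So $F(i',j')\neq\zero$ by (\ref{eq:assume}).
\end{itemize}
This proves the claim. If $\up(k)$ and $\down(k)$ denote the numbers of steps
from position $k$ that go up and down, then the degree of a vertex $(i,j)$ is
therefore
\begin{equation}
\up(i)\cdot\up(j)+\down(i)\cdot\down(j).
\label{eq:degree}
\end{equation}

\section{The final contradiction}
\label{sec:final}

The degrees in a finite graph add up to twice the number of edges. We now show
that in our graph their sum is odd.

For $0<k<n$ we have $\up(k)+\down(k)=2$, so $\up(k)$ and $\down(k)$ have the
same parity. By (\ref{eq:degree}), every vertex $(i,j)$ with $0<i<j<n$ has
even degree.

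The other vertices are among the $2n$ distinct pairs $(0,k)$ and $(k,n)$ with
$1\leq k\leq n$. By (\ref{eq:ends}) and (\ref{eq:degree}), a vertex of either
form has degree $\down(k)$. On these two pairs $F$ takes the opposite values
$P[k]$ and $-P[k]$. Hence exactly one of the two is a vertex if $h(k)=0$ and
$k\neq m$, and neither is a vertex otherwise. As $\down(m)=0$, the sum of all
degrees has the same parity as
\[
\sum_{1\leq k\leq n,\ h(k)=0}\down(k).
\]
This sum counts steps from height $0$ to height $-1$. None of the steps
counted leads to position 0, which is higher than position 1. The sum is thus
the number of times that the sequence $h(1),\ldots,h(n)$ switches between
negative and non-negative, in either direction. But $h(1)=h(0)-1$ and
$h(n)=-h(0)$, so exactly one of the integers $h(1)$ and $h(n)$ is negative,
and the number of switches is odd.

This refutes (\ref{eq:assume}). A split therefore exists, and the theorem is
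proved. \hfill$\square$

\section{Conclusions and outlook}

We have shown that $G$ derives $R(x,y)$ for all $xy\in\myo{2}$, which is the
full statement proved by \citet{NE16}, for the same grammar. After the removal
of complementary end symbols, the argument consists of a formula for the
degree of a vertex and a count of sign changes. It is immaterial whether the
path $P$ intersects itself or how it winds. There is no counterpart to the
truncation of excursions in \citet{NE16}, to the continuous splitting and
rounding in \citet{GMS22}, or to the cancelling and restoring of symbols in
\citet{CA24}.

The economy comes from measuring height by the \emph{sum} of the coordinates.
Every symbol then changes the height, so there are no level stretches to
consider. Moreover, the condition on the end symbols turns
into~(\ref{eq:ends}), which puts the two trivial zeros out of reach. The
symmetry $F(0,k)=-F(k,n)$, which a topological proof would pass on to a
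theorem of Borsuk--Ulam type, is used here only to see that one of two
opposite points lies in $H$.

Unlike the proofs of \citet{GMS22}, ours is confined to two dimensions. It
depends on the points with coordinate sum 0 forming a line, which falls into
two halves when $\zero$ is removed. For $\myo{3}$ those points form a plane,
and we do not know whether an equally short count exists in that case.

\end{document}
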